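\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsthm,amsmath,amssymb,mathtools,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\FB}{\mathcal{F}_{\mathrm B}}
\newcommand{\Vlow}{V_{\mathrm{low}}}
\newcommand{\Vmin}{V^{\min}}
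\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Kx}{\mathfrak{K}_x}
\newcommand{\Nx}{\mathfrak{N}_x^P}
\newcommand{\eqdef}{\coloneqq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\range}{range}

\title{Conditional-Variance Reduction by Projection:\\
A Short Proof for Marginal-Integral Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xu and Guo's conditional-variance reduction for
marginal-integral functionals, under its original hypotheses. The theorem
identifies the variance infimum over estimating functions that stay unbiased
when one nuisance component is wrong, and it turns this global unbiasedness
into identities at individual covariate values. We obtain the first assertion
from one orthogonal projection and the second from one measurable selection.
Both come out stronger. The projection gives an exact formula for the excess
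variance of every finite-variance competitor, and the pointwise identity
covers all admissible conditional laws, including those whose nuisance values
differ from the truth. The harmonic and covariance-weighted variance floors at
ties then follow from a half-space argument and the Cauchy--Schwarz
inequality, with no separate treatment of singular covariance matrices.
\end{abstract}

\section{Introduction}\label{sec:intro}

The value of an optimal treatment rule, the $L^1$ calibration error of a
predictor, and covariate-assisted bounds on a partially identified effect have
a common form. Each computes a number from the conditional law of the data
given covariates and averages that number over the population.
\citet{XG26} call such targets \emph{marginal-integral functionals}. In these
three examples, the conditional number is the largest or smallest of finitely
many branches.

If two branches tie with positive probability, the target is in general not
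pathwise differentiable. The convolution theorem \citep{BKRW93} then gives no
benchmark, and regular estimators typically do not exist \citep{HP12}.
Root-$n$ inference is still possible \citep{LvdL16}, so estimators must be
compared under some requirement other than regularity.

\citet{XG26}, abbreviated XG below, use exact multiple robustness for this
purpose. Let $O=(X,W)$ be an observation, $\Psi$ the target,
$\eta=(\eta_1,\ldots,\eta_d)$ the nuisance functions, and $\kappa$ structural
information such as the set of optimal treatments. At a law $P$ they consider
\begin{equation}\label{eq:problem}
\inf_f\ \Var_P\bigl[f\{O;\eta(P),\kappa(P)\}\bigr]
\quad\text{subject to}\quad
\E_{P_1}\bigl[f\{O;\eta(P_2),\kappa(P_1)\}\bigr]=\Psi(P_1),
\end{equation}
where the constraint ranges over all model laws $P_1,P_2$ whose nuisance
functions differ in at most one component. Their main theorem (XG
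Theorem~4.4) states that this infimum can be taken conditionally on $X$, and
that the constraint holds pointwise outside a single null set. Their closed
forms (XG Theorems~5.7 and~5.17) evaluate the conditional infimum at ties. We
reprove all three results in full.

The problem grew out of inference for optimal policy values. \citet{CAS23} and
\citet{WCAS25} obtained valid inference by softmax smoothing, which weights
tied treatments equally. \citet{XG25} introduced the class of robust
asymptotically linear unbiased estimators and found its variance bound for two
treatments. The general statements are due to XG, whose proofs are the only
earlier ones we know. XG Corollary~6.2 also derives the harmonic inequality
from score paths, but under a different closure hypothesis on the model.

Two tied treatments show what a proof has to supply. Fix $x$, and let $\pi_a$,
$\mu_a$, and $\sigma_a^2$ be the propensity, outcome mean, and outcome
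variance of arm $a$. Suppose unbiasedness holds at this $x$ for perturbed
conditional laws. Perturbations that keep the means force the estimating
function to equal $c_a+\beta_a(Y-\mu_a)$ on arm $a$. Raising both means
equally forces $\pi_0\beta_0+\pi_1\beta_1=1$. The conditional variance is
therefore at least
\[
\pi_0\beta_0^2\sigma_0^2+\pi_1\beta_1^2\sigma_1^2
\ \ge\ \bigl(\pi_0/\sigma_0^2+\pi_1/\sigma_1^2\bigr)^{-1}.
\]
Once the pointwise identity is available for all these laws together, the
covariate plays no further part. In particular, the coefficients need not be
chosen measurably in $x$.

This paper makes three simplifications.
\begin{enumerate}[wide=0pt,label={\textup{(\roman*)}},itemsep=3pt]
\item We construct the conditional floor as the conditional variance of a
least-norm element of $L^2(P)$. This replaces the extraction of a countable
subfamily and its recursive improvement, and it yields an excess-variance
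identity (Theorem~\ref{thm:main}(i)).
\item We state the pointwise identity for an arbitrary pair of admissible
conditional laws, with no reference to the true nuisance values. One selection
from the set where it fails proves it (Theorem~\ref{thm:main}(ii)). XG
instead prove a two-stage selection lemma and apply it separately to nuisance
values, conditional laws, pairs of these, and mean shifts.
\item We obtain affineness from the fact that a proper convex cone lies in a
half-space (Lemma~\ref{lem:affine}). With (ii), this gives the closed forms
without XG's moment-problem, bridge, and functional-form lemmas
(Theorems~\ref{thm:arm} and~\ref{thm:cov}).
\end{enumerate}

Several ingredients are borrowed. From XG we keep the framework, restriction
of the covariate law, patching of estimating functions, measurable selection
with truncated cost, and the Cauchy--Schwarz step they use for singular
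covariance blocks. Characterizing minimum variance by orthogonality to
unbiased estimators of zero goes back to \citet{LS50}. The agreement of
conditional and unconditional least-norm elements appears in asset pricing in
\citet{HR87}. Lemma~\ref{lem:affine} is a one-observation form of a
representation due to \citet{Hoeffding77}; \citet{LW22} review that literature
and its relation to the Gauss--Markov theorem. The separation idea in our
proof of the lemma is familiar from one-period no-arbitrage theory
\citep[Chapter~1]{FS16} and from e-variables for moment constraints
\citep{LRR25,Clerico26}. No result of XG is used as an input.

Sections~\ref{sec:setup} and~\ref{sec:class} fix the model and the class of
estimating functions. Section~\ref{sec:reduction} states the reduction,
Section~\ref{sec:kink} states the closed forms, and Section~\ref{sec:disc}
compares the two proofs. The proofs themselves are in Sections~\ref{ssec:main}
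and~\ref{ssec:kink}.

All spaces below are Polish and all maps are Borel. The variance of an
integrable function takes values in $[0,\infty]$. We write $\1_A$ for an
indicator, $\1$ for a vector of ones, and $M^+$ for the Moore--Penrose inverse
of a matrix $M$.

\section{Setup}\label{sec:setup}

\subsection{Observation model and target functional}

The model $\cP$ is a set of laws of $(X,W)$ on $\cX\times\cW$. A law $P$ has
covariate marginal $P_X$ and conditional laws $Q_x^P$ of $W$ given $X=x$. For
a known function $\psi$ and a summary $u_P(x)$ of $Q_x^P$, the target is
\[
\Psi(P)=\E_{P_X}[m_P(X)],\qquad m_P(x)\eqdef\psi\{x,u_P(x)\},\qquad
m_P\in L^1(P_X).
\]

\subsection{Nuisance and auxiliary inputs}

Each $P\in\cP$ determines a primary nuisance
$\eta(P)=(\eta_1(P),\ldots,\eta_d(P)):\cX\to\mathcal N_0$ and a structural
component $\kappa(P):\cX\to\mathcal K_0$. They identify the integrand through
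a fixed function $\bar\psi$:
\begin{equation}\label{eq:ident}
m_P(x)=\bar\psi\{x,\eta(P)(x),\kappa(P)(x)\}
\qquad P_X\text{-a.e., for every }P\in\cP.
\end{equation}
An auxiliary input is any map $w:\cX\to\cW_{\mathrm{aux}}$ chosen by the
analyst.

\subsection{Standing conditions}

The following conditions are contained in XG Assumptions~2.3 and~2.4.
Conditions (M2) and (M3) refer to a Borel set $\{(x,Q):Q\in\Kx\}$ of
admissible conditional laws. On this set are given Borel maps $\eta_\loc$,
$\kappa_\loc$, and $m_\loc(x,Q)=\psi\{x,u_\loc(x,Q)\}$, where $u_\loc(x,Q)$ is
the summary of $Q$, together with a finite Borel cost $C\ge1$.

\begin{assumption}[Conditions on the model]\label{ass:model}
The following hold for every $P\in\cP$.
\begin{enumerate}[wide=0pt,label={(M\arabic*)},itemsep=2pt]
\item \textbf{Restriction.} If $P_X(A)>0$, then $P|_A\eqdef P(\cdot\mid X\in
A)$ belongs to $\cP$, and its maps $\eta$ and $\kappa$ agree on $A$ with those
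of $P$.
\item \textbf{Substitution.} We have $Q_x^P\in\Kx$ a.e.\ and $\int
C(x,Q_x^P)\,dP_X<\infty$. Any other kernel with these two properties, combined
with the marginal $P_X$, gives a law in $\cP$.
\item \textbf{Locality.} For $P_X$-a.e.\ $x$, the values $\eta(P)(x)$,
$\kappa(P)(x)$, and $m_P(x)$ are those of $\eta_\loc$, $\kappa_\loc$, and
$m_\loc$ at $(x,Q_x^P)$.
\end{enumerate}
\end{assumption}

\section{The class of exactly robust score maps}\label{sec:class}

Call a pair $(P,P')$ of model laws \emph{compatible} if, for some $j$, we have
$\eta_l(P')=\eta_l(P)$ $P_X$-a.e.\ for all $l\ne j$.

\begin{definition}[Exact multiple robustness]\label{def:B}
The class $\FB$ consists of the maps
$f:\cX\times\cW\times\mathcal N_0\times\mathcal K_0\times
\cW_{\mathrm{aux}}\to\R$ such that, for every compatible pair $(P,P')$ and
every $w$,
\begin{equation}\tag{B}\label{eq:B}
F\eqdef f\{X,W,\eta(P')(X),\kappa(P)(X),w(X)\}\in L^1(P)
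\qquad\text{and}\qquad \E_P[F]=\Psi(P).
\end{equation}
\end{definition}

\begin{lemma}[Conditional form of robustness]\label{lem:cond}
Under \textup{(M1)}, the class $\FB$ is unchanged if the equality
in~\eqref{eq:B} is replaced by $\E_P[F\mid X]=m_P(X)$.
\end{lemma}

Lemma~\ref{lem:cond} shows that $\FB$ is closed under \emph{patching}: if
$f,g\in\FB$ and $A\subseteq\cX$, then $\1_Af+\1_{A^c}g\in\FB$. The class is
also affine, since \eqref{eq:B} is preserved by $tf+(1-t)g$ for every real
$t$. The variance reduction rests on these two closure properties.

\section{Conditional-variance reduction}\label{sec:reduction}

\subsection{The variance floor}

For $f\in\FB$, define the evaluation at the true nuisance values and its
conditional variance by
\[
f_w^P(x,z)\eqdef f\{x,z,\eta(P)(x),\kappa(P)(x),w(x)\},\qquad
v_f(x)\eqdef\Var_{Q_x^P}[f_w^P(x,\cdot)].
\]

\begin{definition}[Conditional and total floors]\label{def:floor}
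Let $\Vmin(\cdot;P)$ be the essential infimum of the functions $v_f$ over all
$f\in\FB$ with $\Var_P[f_w^P]<\infty$. That is, $\Vmin$ is the a.e.\ largest
function lying a.e.\ below each of them, and $\Vmin=+\infty$ if there is no
such $f$. Put
\[
\Vlow(P)\eqdef\Var_{P_X}[m_P(X)]+\E_{P_X}[\Vmin(X;P)].
\]
\end{definition}

\subsection{The reduction theorem}

\begin{theorem}[Exact floor and pointwise robustness]\label{thm:main}
Fix $P\in\cP$ and an auxiliary input $w$.
\begin{enumerate}[wide=0pt,label={\textup{(\roman*)}},itemsep=3pt]
\item Assume \textup{(M1)}. The two floors do not depend on $w$. Every
$f\in\FB$ has $\E_P[f_w^P\mid X]=m_P(X)$ and, in $[0,\infty]$,
\begin{equation}\label{eq:total}
\Var_P[f_w^P]=\Var_{P_X}[m_P(X)]+\E_{P_X}[v_f(X)].
\end{equation}
Moreover,
\begin{equation}\label{eq:inf}
\inf_{f\in\FB}\Var_P[f_w^P]=\Vlow(P).
\end{equation}
If this infimum is finite, there is a $\phi^\ast\in L^2(P)$ such that every
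$f\in\FB$ with $\Var_P[f_w^P]<\infty$ satisfies
\begin{equation}\label{eq:excess}
v_f(X)=\Vmin(X;P)+\E_P[(f_w^P-\phi^\ast)^2\mid X]\qquad\text{a.s.}
\end{equation}
\item Assume \textup{(M1)--(M3)}. For each $f\in\FB$ there is one $P_X$-null
set outside which the following holds. Whenever $Q,R\in\Kx$ and the vectors
$\eta_\loc(x,Q)$ and $\eta_\loc(x,R)$ differ in at most one component,
\begin{equation}\label{eq:local}
\begin{aligned}
\E_Q\bigl[f\{x,W,\eta_\loc(x,R),\kappa_\loc(x,Q),w(x)\}\bigr]
&=m_\loc(x,Q)\\
&=\bar\psi\{x,\eta_\loc(x,Q),\kappa_\loc(x,Q)\},
\end{aligned}
\end{equation}
and the integral converges absolutely.
\end{enumerate}
\end{theorem}

Part~(i) contains XG Theorem~4.4(i), including the bound
$\Var_P[f_w^P]\ge\Vlow(P)$, and adds~\eqref{eq:excess}. Part~(ii) contains XG
Theorem~4.4(ii). To see this, take any $Q\in\Kx$ with the same nuisance and
structural values as $P$ at $x$. Take any witness $R\in\Kx$ whose nuisance
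vector is $\eta(P)(x)$ with the $j$th entry replaced by a value $v$.
Then~\eqref{eq:local} is their identity
\[
\E_Q\bigl[f\{x,W,\eta_1(P)(x),\ldots,v,\ldots,\eta_d(P)(x),
\kappa(P)(x),w(x)\}\bigr]=\bar\psi\{x,\eta(P)(x),\kappa(P)(x)\},
\]
with an exceptional set common to all $j,Q,v,R$.

The closed forms use a different special case. Let $\Nx$ be the set of
$Q'\in\Kx$ such that $\kappa_\loc(x,Q')=\kappa(P)(x)$ and $\eta_\loc(x,Q')$
differs from $\eta(P)(x)$ in at most one component. Taking $Q=Q'$ and
$R=Q_x^P$ in~\eqref{eq:local} gives, outside one null set,
\begin{equation}\label{eq:frozen}
\E_{Q'}[f_w^P(x,\cdot)]=m_\loc(x,Q')\qquad\text{for every }Q'\in\Nx.
\end{equation}
Thus $f_w^P(x,\cdot)$ is an ordinary unbiased estimator of $m_\loc(x,\cdot)$
in the model $\Nx$, which contains $Q_x^P$.

\section{Closed forms for kink-type functionals}\label{sec:kink}

In this section $P$ is fixed. We write $Q=Q_x^P$ and suppress $x$ and $P$ in
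conditional quantities. A function of $(X,W)$ is called \emph{realized} if it
has finite variance and equals $f_w^P$ $P$-a.s.\ for some $f\in\FB$ and some
$w$.

\subsection{Affine form of unbiased functions}

\begin{lemma}[Half-space lemma]\label{lem:affine}
Let $\mu$ be a probability measure and $D$ a set with $\mu(D)=1$. Let $\xi$
and $\varphi$ be $\mu$-integrable functions with mean zero, taking values in
$\R^K$ and $\R$, respectively. Suppose $\E_\nu[\varphi]=0$ for every finitely
supported probability measure $\nu$ on $D$ with $\E_\nu[\xi]=0$. Then
$\varphi=\beta^\top\xi$ $\mu$-a.s.\ for some $\beta\in\R^K$.
\end{lemma}

\subsection{Max-arm structure}

Let $W=(A,\widetilde W)$, where $A$ ranges over a finite set $\cA$ of arms. A
conditional law $Q'$ has arm probabilities $\pi_a(Q')$, arm laws $Q'_a$ of
$\widetilde W$, and arm means $u_a(Q')=\E_{Q'_a}[h_a(\widetilde W)]$ for given
real functions $h_a$. The integrand is
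\[
m_\loc(x,Q')=\max_{a\in\cA}\{g'_a(x)u_a(Q')+\rho(x,a)\},\qquad g'_a(x)\ne0.
\]
The two nuisance components are the vector of arm means and the vector of arm
probabilities. The structural component is the set of maximizing arms. At the
true law $Q$, denote these by $(u_a)$, $(\pi_a)$, and $\cA^\ast$, and put
$\sigma_a^2=\Var_{Q_a}[h_a]$.

\begin{assumption}[Arm perturbations]\label{ass:arm}
For $P_X$-a.e.\ $x$, every $\pi_a$ is positive, $0<\sigma_a^2<\infty$ for
$a\in\cA^\ast$, and the following hold.
\begin{enumerate}[wide=0pt,label={(A\arabic*)},itemsep=2pt]
\item For each arm $a$ and each finitely supported law $\nu$ on $\supp Q_a$
with $\E_\nu[h_a]=u_a$, replacing $Q_a$ by $(Q_a+\nu)/2$ turns $Q$ into a
member of $\Nx$.
\item For some $t\ne0$ there is a $Q'\in\Nx$ with $Q'\ll Q$, the same arm
probabilities as $Q$, and arm means $u_a+t/g'_a$ for $a\in\cA^\ast$ and $u_a$
for $a\notin\cA^\ast$.
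\end{enumerate}
\end{assumption}

\begin{theorem}[Harmonic floor]\label{thm:arm}
Under Assumptions~\ref{ass:model} and~\ref{ass:arm}, for $P_X$-a.e.\ $x$,
\[
\Vmin(x;P)\ \ge\ H(x)\eqdef
\Bigl(\sum_{a\in\cA^\ast}\frac{\pi_a}{(g'_a)^2\sigma_a^2}\Bigr)^{-1}.
\]
Put $\lambda_a^\ast=H\pi_a/\{(g'_a)^2\sigma_a^2\}$. If
\[
\phi^\circ\eqdef m_P+\sum_{a\in\cA^\ast}\1_{\{A=a\}}
\frac{g'_a\lambda_a^\ast}{\pi_a}\{h_a(\widetilde W)-u_a\}
\]
is realized, then $\Vmin=H$ a.e.\ and $\Var_P[\phi^\circ]=\Vlow(P)$.
\end{theorem}

Theorem~\ref{thm:arm} contains XG Theorem~5.7, whose oracle-realization
assumption says that $\phi^\circ$ is realized. Condition (A1) is their (X1)
with mixing weight $1/2$, and (A2) asks for one point of the tie-preserving
path in their (X2)--(X3); see Remark~\ref{rem:graphs}. No perturbation of an
inactive mean is needed.

\subsection{Correlated candidate scores}

Now allow any nuisance components, and let
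$m_\loc(x,Q')=\min_{k\le K}\E_{Q'}[h_k(x;W)]$ for a given vector
$h=(h_1,\ldots,h_K)^\top$ with finite second moments under $Q$. Let $u$ and
$\Sigma$ be the mean and covariance of $h$ under $Q$. Let $\cA^\ast$ be the
set of indices minimizing $u_k$, and $\Sigma_\ast$ the corresponding block of
$\Sigma$.

\begin{assumption}[Score perturbations]\label{ass:cov}
For $P_X$-a.e.\ $x$, the following hold.
\begin{enumerate}[wide=0pt,label={(S\arabic*)},itemsep=2pt]
\item $(Q+\nu)/2\in\Nx$ for each finitely supported law $\nu$ on $\supp Q$
with $\E_\nu[h]=u$.
\item If $\delta\in\range\Sigma$ has equal coordinates on $\cA^\ast$, then for
all sufficiently small $t$ there is a $Q'\in\Nx$ with $Q'\ll Q$ and
$\E_{Q'}[h]=u+t\delta$.
\end{enumerate}
\end{assumption}

Let $p$ be the orthogonal projection of $\1$ onto $\ker\Sigma_\ast$, and
define
\[
(H,\lambda^\ast)\eqdef
\begin{cases}
\bigl(\,1/(\1^\top\Sigma_\ast^+\1),\ \
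\Sigma_\ast^+\1/(\1^\top\Sigma_\ast^+\1)\,\bigr),&\1\in\range\Sigma_\ast,\\[2pt]
\bigl(\,0,\ \ p/\|p\|^2\,\bigr),&\1\notin\range\Sigma_\ast.
\end{cases}
\]

\begin{theorem}[Covariance-weighted floor]\label{thm:cov}
Under Assumptions~\ref{ass:model} and~\ref{ass:cov}, $\Vmin\ge H$ a.e. If
$\phi^\circ\eqdef m_P+\sum_{k\in\cA^\ast}\lambda_k^\ast(h_k-u_k)$ is realized,
then $\Vmin=H$ a.e.\ and $\Var_P[\phi^\circ]=\Vlow(P)$.
\end{theorem}

Conditions (S1)--(S2) are part of XG's (COV1)--(COV3).
Theorem~\ref{thm:cov} therefore contains XG Theorem~5.17, where $\Sigma_\ast$
is positive definite, and the formula of XG Proposition~S.3.6 for singular
$\Sigma_\ast$.

\section{Discussion}\label{sec:disc}

Table~\ref{tab:compare} lists the steps that have been replaced. Part of the
saving comes from the order of the argument. All questions of measurability
are settled once, in~\eqref{eq:local}. What remains is an inequality
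$v_f(x)\ge H(x)$ that can be checked at each $x$ separately, using any
coefficients that represent $f_w^P(x,\cdot)$.

\begin{table}[ht]
\centering\small
\caption{The two proofs compared. Numbers in the first two columns refer to
XG.}\label{tab:compare}
\smallskip
\begin{tabular}{@{}p{2.7cm}p{8.3cm}p{4.2cm}@{}}
\toprule
statement & steps replaced & argument here\\
\midrule
Theorem 4.4(i) & countable subfamily, recursive patching, and dominated
convergence (Proposition S.1.6); exchange of auxiliary inputs (Lemma S.1.3)
& one projection\\[3pt]
Theorem 4.4(ii) & two-stage selection lemma (Lemma S.1.2) and its three
applications & one selection\\[3pt]
Theorem 5.7 & relative-interior and signed-measure argument with measurable
coefficients (Lemma S.2.1); bridge identity (Lemma S.2.12, Corollary S.2.14);
slope classification (Lemma 5.5)
& half-space lemma and Cauchy--Schwarz\\[3pt]
Theorem 5.17 & Lemmas S.2.1 and S.2.12; active-supported representatives
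(Lemma S.2.15); Lagrange multipliers
& half-space lemma and Cauchy--Schwarz\\
\bottomrule
\end{tabular}
\end{table}

The projection also describes the near-optimal estimating functions.
Integrating~\eqref{eq:excess} gives
$\Var_P[f_w^P]=\Vlow(P)+\|f_w^P-\phi^\ast\|_{L^2(P)}^2$. Hence every
minimizing sequence converges to $\phi^\ast$, and the infimum is attained
exactly when $\phi^\ast$ is realized. In the equality cases of
Theorems~\ref{thm:arm} and~\ref{thm:cov}, it follows that $\phi^\circ$ is the
only optimal evaluation.

We have treated the variational problem~\eqref{eq:problem} only. XG's analysis
of cross-fitted estimators and their comparison with the convolution theorem
are separate results, which we do not reprove.

\clearpage
\part*{Proofs}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theHsection}{supp.\arabic{section}}

Besides projection in Hilbert space, we use three textbook facts. XG rely on
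the first two as well.
\begin{enumerate}[wide=0pt,label={(F\arabic*)},itemsep=2pt]
\item The probability measures on a Polish space form a Polish space, and
$(t,Q)\mapsto\int G(t,z)\,dQ(z)$ is Borel for every Borel $G\ge0$
\citep[Theorems~17.23 and~17.25, with monotone convergence]{Kechris95}.
\item Let $E\subseteq\cX\times T$ be Borel, with $T$ Polish. If the projection
of $E$ to $\cX$ is not contained in a $P_X$-null set, then there are a Borel
set $A$ with $P_X(A)>0$ and a Borel map $s:A\to T$ with $(x,s(x))\in E$ for
all $x\in A$. This is the Jankov--von Neumann theorem combined with the
universal measurability of analytic sets
\citep[Theorems~18.1 and~21.10]{Kechris95}.
\item A convex cone in $\R^n$ other than $\R^n$ lies in a closed half-space
whose boundary contains the origin \citep[Corollary~11.7.3]{Rockafellar70}.
\end{enumerate}

\section{The exact floor and pointwise robustness}\label{ssec:main}

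\begin{proof}[Proof of Lemma~\ref{lem:cond}]
The conditional equality implies~\eqref{eq:B} by integration. Conversely, let
$f\in\FB$, let $(P,P')$ be compatible, and let $P_X(A)>0$. By (M1), the pair
$(P|_A,P')$ is compatible and gives the same function $F$ on $A$. By (M1)
and~\eqref{eq:ident}, $m_{P|_A}=m_P$ a.e.\ on $A$. Applying~\eqref{eq:B} to
this pair yields
\[
\E_P[\1_AF]=P_X(A)\,\Psi(P|_A)=\E_P[\1_Am_P].
\]
Since $A$ is arbitrary, $\E_P[F\mid X]=m_P(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
If $f\in\FB$, then so is $(x,z,e,k,v)\mapsto f(x,z,e,k,w(x))$, and this map
has evaluation $f_w^P$ at every auxiliary input. Thus the set of evaluations
does not depend on $w$, and neither do the floors. Lemma~\ref{lem:cond} with
$P'=P$ gives the conditional mean. Hence
$\E_P[\{f_w^P-\Psi(P)\}^2\mid X]=\{m_P-\Psi(P)\}^2+v_f$ in $[0,\infty]$, and
integration gives~\eqref{eq:total}.

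Let $\cG=\{f_w^P:f\in\FB\}\cap L^2(P)$. If $\cG$ is empty, both sides
of~\eqref{eq:inf} are infinite. Otherwise its closure $\overline\cG$ is a
closed affine subspace of $L^2(P)$. Let $\phi^\ast$ be its element of least
norm, which is orthogonal to all differences of its elements. Since $\cG$ is
closed under patching, so is $\overline\cG$. For $\phi\in\cG$ and
$A\subseteq\cX$ we therefore have
$\phi^\ast+\1_A(\phi-\phi^\ast)\in\overline\cG$, and so
$\E_P[\1_A\phi^\ast(\phi-\phi^\ast)]=0$. As $A$ is arbitrary,
$\E_P[\phi^\ast(\phi-\phi^\ast)\mid X]=0$. All elements of $\overline\cG$ have
conditional mean $m_P$, so
\[
\Var_P(\phi\mid X)=\Var_P(\phi^\ast\mid X)+\E_P[(\phi-\phi^\ast)^2\mid X].
\]
Thus $\Var_P(\phi^\ast\mid X)$ lies below every $\Var_P(\phi\mid X)$, and it
is their $L^1$ limit along any sequence in $\cG$ converging to $\phi^\ast$. It
is therefore the essential infimum $\Vmin$, which proves~\eqref{eq:excess}.
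Now~\eqref{eq:total} gives
$\Var_P[\phi]=\Vlow(P)+\|\phi-\phi^\ast\|_{L^2(P)}^2$ for $\phi\in\cG$,
and~\eqref{eq:inf} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
It suffices to treat each of the $d$ indices $j$ separately. Consider the
triples $(x,Q,R)$ with $Q,R\in\Kx$ and with $\eta_\loc(x,Q)$ and
$\eta_\loc(x,R)$ equal outside component $j$. Let $E$ be the set of those for
which the integral in~\eqref{eq:local} is not absolutely convergent or one of
the two equalities fails. By (F1), applied to the positive and negative parts
of $f$, the set $E$ is Borel.

Suppose its projection is not contained in a null set. By (F2), there are a
set $A$ with $P_X(A)>0$ and Borel kernels with $(x,Q_x,R_x)\in E$ for all
$x\in A$. Since $C$ is finite, we may shrink $A$, keeping $P_X(A)>0$, so that
$C(x,Q_x)+C(x,R_x)$ is bounded on $A$. Put $Q_x=R_x=Q_x^P$ off $A$. By (M2),
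the kernels $(Q_x)$ and $(R_x)$ define laws $P_1,P_2\in\cP$ with marginal
$P_X$. By (M3), the pair $(P_1,P_2)$ is compatible. Lemma~\ref{lem:cond} for
this pair and~\eqref{eq:ident} for $P_1$, read through (M3), say
that~\eqref{eq:local} holds at $(x,Q_x,R_x)$ for a.e.\ $x$, with an absolutely
convergent integral. This contradicts $P_X(A)>0$.
\end{proof}

\section{Affineness and the closed forms}\label{ssec:kink}

\begin{proof}[Proof of Lemma~\ref{lem:affine}]
If a coordinate of $\xi$ is a.s.\ a linear combination of the others, delete
it and remove from $D$ the null set where that relation fails. This preserves
the hypothesis. We may therefore assume that the coordinates of $\xi$, if any
remain, are linearly independent in $L^1(\mu)$.

The convex cone generated by $\{(\xi(z),\varphi(z)):z\in D\}$ does not contain
$(0,1)$. Otherwise, normalizing the coefficients would give a finitely
supported $\nu$ with $\E_\nu[\xi]=0$ and $\E_\nu[\varphi]>0$. By (F3), there
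is $(b,c)\ne0$ with $b^\top\xi+c\varphi\ge0$ on $D$. This function has mean
zero, so it vanishes a.s. Linear independence forces $c\ne0$, and we take
$\beta=-b/c$.
\end{proof}

For the two closed forms, fix $f\in\FB$ and a point $x$ at
which~\eqref{eq:frozen} and the relevant assumption hold. Write
$\phi=f_w^P(x,\cdot)$. If $\Var_Q[\phi]\ge H(x)$ at every such $x$, then
$\Vmin\ge H$ by Definition~\ref{def:floor}. If in addition $\phi^\circ$ is
realized and has conditional variance $H$, then $\Vmin\le H$,
and~\eqref{eq:total} gives $\Var_P[\phi^\circ]=\Vlow(P)$. It therefore remains
to bound $\Var_Q[\phi]$ and to compute $\Var_Q[\phi^\circ]$.

\begin{proof}[Proof of Theorem~\ref{thm:arm}]
Put $c_a=\E_{Q_a}[\phi(a,\cdot)]$. The law in (A1) has the same arm means as
$Q$, so by~\eqref{eq:frozen} it gives $\phi$ the same expectation. That is,
$(\pi_a/2)\{\E_\nu[\phi(a,\cdot)]-c_a\}=0$. Lemma~\ref{lem:affine}, with
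$\mu=Q_a$, $D=\supp Q_a$, $\xi=h_a-u_a$, and $\varphi=\phi(a,\cdot)-c_a$,
yields
\[
\phi(a,\cdot)=c_a+\beta_a(h_a-u_a)\qquad Q_a\text{-a.s., for every }a\in\cA.
\]
This also holds a.s.\ under the law $Q'\ll Q$ of (A2). That law keeps the
active set and adds $t$ to each active branch, so~\eqref{eq:frozen} gives
\[
t=\E_{Q'}[\phi]-\E_Q[\phi]=t\sum_{a\in\cA^\ast}\pi_a\beta_a/g'_a.
\]
By the Cauchy--Schwarz inequality and
$\E_Q[\Var_Q(\phi\mid A)]\le\Var_Q[\phi]$,
\[
1\le\Bigl(\sum_{a\in\cA^\ast}\pi_a\beta_a^2\sigma_a^2\Bigr)
\Bigl(\sum_{a\in\cA^\ast}\frac{\pi_a}{(g'_a)^2\sigma_a^2}\Bigr)
\le\frac{\Var_Q[\phi]}{H}.
\]
The summands in $\phi^\circ-m_P$ are centered and have disjoint supports.
Hence
\[
\Var_Q[\phi^\circ]
=\sum_{a\in\cA^\ast}\frac{(g'_a\lambda_a^\ast)^2\sigma_a^2}{\pi_a}
=H\sum_{a\in\cA^\ast}\lambda_a^\ast=H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
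In both cases of the definition,
$\Var_Q[\phi^\circ]=\lambda^{\ast\top}\Sigma_\ast\lambda^\ast=H$. The lower
bound is trivial when $H=0$, so suppose $\1\in\range\Sigma_\ast$. By (S1)
and~\eqref{eq:frozen}, $\E_\nu[\phi]=m_P(x)=\E_Q[\phi]$ for every $\nu$ in
(S1). Lemma~\ref{lem:affine} gives $\phi=m_P(x)+\beta^\top(h-u)$ $Q$-a.s.

Let $\gamma\in\R^K$ equal $\Sigma_\ast^+\1$ on $\cA^\ast$ and zero elsewhere.
Then $\gamma^\top\Sigma\gamma=1/H$, and every active coordinate of
$\delta=\Sigma\gamma$ equals one. For small $t\ne0$ we therefore have
$\min_k(u_k+t\delta_k)=m_P(x)+t$. With $Q'\ll Q$ as in (S2),
identity~\eqref{eq:frozen} gives
$t=\E_{Q'}[\phi]-\E_Q[\phi]=t\beta^\top\Sigma\gamma$. Consequently
\[
1=(\beta^\top\Sigma\gamma)^2
\le(\beta^\top\Sigma\beta)(\gamma^\top\Sigma\gamma)
=\frac{\Var_Q[\phi]}{H}.\qedhere
\]
\end{proof}

\begin{remark}[Relation to the perturbation conditions of XG]\label{rem:graphs}
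XG Assumptions~5.3 and~5.16 supply the perturbed laws in (A1)--(A2) and
(S1)--(S2) as members of Borel graphs of finite cost. Some of the properties
defining $\Nx$ are stated there for the model laws obtained by gluing a
selection from the graph. This implies the pointwise form used here, outside a
null set. Indeed, the members not in $\Nx$ form a Borel subgraph. If its
projection were not null, (F2) would give a selection from it with bounded
cost on a set of positive probability. Extend this selection by the
unperturbed law. By XG's assumptions, the glued law belongs to $\cP$ and
preserves $\kappa$ and all but one nuisance component. By (M2)--(M3), its
kernel then lies in $\Nx$ a.e., a contradiction.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Bickel et~al.(1993)]{BKRW93}
P.~J. Bickel, C.~A.~J. Klaassen, Y.~Ritov, and J.~A. Wellner.
\emph{Efficient and Adaptive Estimation for Semiparametric Models}.
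Johns Hopkins University Press, 1993.

\bibitem[Chen et~al.(2023)]{CAS23}
Q.~Chen, M.~Austern, and V.~Syrgkanis.
Inference on optimal dynamic policies via softmax approximation.
arXiv:2303.04416, 2023.

\bibitem[Clerico(2026)]{Clerico26}
E.~Clerico.
Sequential testing of conditionally constrained hypotheses.
arXiv:2606.06769, 2026.

\bibitem[F\"ollmer and Schied(2016)]{FS16}
H.~F\"ollmer and A.~Schied.
\emph{Stochastic Finance: An Introduction in Discrete Time}.
De Gruyter, fourth edition, 2016.

\bibitem[Hansen and Richard(1987)]{HR87}
L.~P. Hansen and S.~F. Richard.
The role of conditioning information in deducing testable restrictions implied
by dynamic asset pricing models.
\emph{Econometrica}, 55(3):587--613, 1987.

\bibitem[Hirano and Porter(2012)]{HP12}
K.~Hirano and J.~R. Porter.
Impossibility results for nondifferentiable functionals.
\emph{Econometrica}, 80(4):1769--1790, 2012.

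\bibitem[Hoeffding(1977)]{Hoeffding77}
W.~Hoeffding.
Some incomplete and boundedly complete families of distributions.
\emph{Annals of Statistics}, 5(2):278--291, 1977.

\bibitem[Kechris(1995)]{Kechris95}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem[Larsson et~al.(2025)]{LRR25}
M.~Larsson, A.~Ramdas, and J.~Ruf.
Testing hypotheses generated by constraints.
arXiv:2504.02974, 2025.

\bibitem[Lehmann and Scheff\'e(1950)]{LS50}
E.~L. Lehmann and H.~Scheff\'e.
Completeness, similar regions, and unbiased estimation: Part~I.
\emph{Sankhy\=a}, 10:305--340, 1950.

\bibitem[Lei and Wooldridge(2022)]{LW22}
L.~Lei and J.~Wooldridge.
What estimators are unbiased for linear models?
arXiv:2212.14185, 2022.

\bibitem[Luedtke and van~der Laan(2016)]{LvdL16}
A.~R. Luedtke and M.~J. van~der Laan.
Statistical inference for the mean outcome under a possibly non-unique optimal
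treatment strategy.
\emph{Annals of Statistics}, 44(2):713--742, 2016.

\bibitem[Rockafellar(1970)]{Rockafellar70}
R.~T. Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\bibitem[Whitehouse et~al.(2025)]{WCAS25}
J.~Whitehouse, Q.~Chen, M.~Austern, and V.~Syrgkanis.
Inference on optimal policy values and other irregular functionals via softmax
smoothing.
arXiv:2507.11780, 2025.

\bibitem[Xu and Guo(2025)]{XG25}
S.~Xu and X.~Guo.
Optimal inference of the mean outcome under optimal treatment regime.
arXiv:2509.09773, 2025.

\bibitem[Xu and Guo(2026)]{XG26}
S.~Xu and X.~Guo.
Efficiency optimality without pathwise differentiability: A variational theory
for marginal-integral functionals.
arXiv:2609.12707, 2026.

\end{thebibliography}
\end{document}
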